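\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\G{\Gamma}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\SS{\mathbb S}
\def\YY{\mathbb Y}
\def\h{\mathfrak h}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\D{{\cal D}}
\def\wh{\widehat}
\def\Sym{{\rm Sym}}
\def\Conf{{\rm Conf}}
\def\Aff{{\rm Aff}}

\begin{document}

\title{A characterization of Prym--Tyurin loci\\ by finitely many tangent vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an $m$-dimensional family of abelian varieties with $m+2$ tangent
directions of rank one in general position consists, up to isogeny, of the Prym--Tyurin
varieties of Weyl group covers of the line. Conversely, every such family of type
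$A$, $D$ or $E$, of rank at least two and with many branch points, has this property.
\end{abstract}

\section{Introduction}

Soliton theory has solved the Riemann--Schottky problem for Jacobians and for the
classical Prym varieties. Shiota \cite{shiota} characterized Jacobians by the KP equation.
Krichever \cite{kr-prym} characterized Prym varieties of involutions with two fixed points
by the $2D$ Schr\"odinger equation, and the unramified case was settled in \cite{gk}.
The strongest results of this kind start from {\it finite} data. Gunning's criterion
\cite{gun} assumes a curve of trisecants of the Kummer variety, so that a curve is
present from the outset. In \cite{kr-tri} a single trisecant suffices, and the curve has to
be constructed. See \cite{gx} for a recent survey.

Jacobians and Prym varieties are the classical members of a series indexed by Weyl groups.
Let $W$ be an irreducible Weyl group with root lattice $L$. By a {\it reflection cover} we
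mean a connected Galois cover $x:\G\to\PP^1$ with group $W$, whose local monodromies at the
finite branch points $u_1,\dots,u_n$ are reflections. The monodromy at infinity is
arbitrary. Up to isogeny, the {\it Prym--Tyurin variety} of the cover
(\cite{kanev,donagi}) is
\beq\label{prym}
P(\G)={\rm Hom}_W(L,J(\G))^0 .
\eeq
In type $A$ it is a Jacobian, and in types $B$, $C$, $D$ it is the Prym variety of a double
cover. The exceptional groups give more: the general principally polarized abelian sixfold
is of type $E_6$ (\cite{adfio}). The ordered points $u_i$ vary in the configuration space
$\Conf_n$ of the affine line. Modulo the affine group $\Aff$, the covers depend on $n-2$
parameters.

In this paper we characterize the loci of the varieties (\ref{prym}) by one condition,
which is the same for all $W$. It involves finitely many tangent vectors, and
mentions neither a curve nor a group.

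Let $Z$ be a smooth irreducible complex variety of dimension $m\geq3$, with a generically
finite morphism $z\mapsto A_z$ to a moduli space of polarized abelian varieties. The type
of the polarization is arbitrary. At a general point, the derivative of the period matrix
identifies $T=T_zZ$ with a space of quadratic forms on $V=H^0(A_z,\Omega^1)$.

A {\it rank one web} on $Z$ is a subvariety $\Sigma\subset\PP(TZ)$, each component of which
has degree at least two over $Z$, whose general fiber consists of $n=m+2$ points
$$
[f_1^2],\dots,[f_n^2]\in\PP(T),\qquad f_i\in V^*,
$$
such that the $f_i$ span $V^*$ and any $m$ of their squares form a basis of $T$.

\begin{theo}\label{main}
Suppose that $Z$ carries a rank one web satisfying one of the following conditions.

$(A)$ At a general point, for all $i\neq j$,
\beq\label{A}
T\cap\left(f_iV^*+f_jV^*\right)=\C f_i^2+\C f_j^2 .
\eeq

$(B)$ For all $i\neq j$, the field of planes $\C f_i^2+\C f_j^2$ is integrable.

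\noindent
Then there is an irreducible Weyl group $W$ such that, after a generically finite base
change, $A_z$ is isogenous to $P(\G_z)$, where $\G_z$ is a family of reflection covers with
group $W$. The covers have $m+2$ finite branch points, which vary independently, and the
directions of the web are the motions of the individual branch points.
\end{theo}

\begin{theo}\label{conv}
Let $W$ be of type $A$, $D$ or $E$ and of rank at least two. Let $Z$ be a component of the
space of reflection covers with $n$ unordered finite branch points and nontrivial
monodromy at infinity, taken modulo $\Aff$. If $n\geq n_0(W)$, then the map
$\G\mapsto P(\G)$ is generically finite, and on a dense open subset of $Z$ the motions of
the branch points form a rank one web satisfying $(A)$.
\end{theo}

A simply branched cover is included by sending one branch point to infinity. Thus the two
theorems characterize the Prym--Tyurin loci of types $E_6$, $E_7$, $E_8$, together with
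their classical counterparts. Condition $(A)$ is a matter of linear algebra in one tangent
space. It implies $(B)$, and the proof uses only $(B)$. For comparison, moving the simple
branch points of a cover of a fixed curve of genus at least two gives $m$ directions of
rank one, and over a fixed elliptic curve it gives $m+1$.

Unlike the results of \cite{kr-prym,kr-tri}, Theorem \ref{main} recognizes families rather
than individual abelian varieties, and it does so up to isogeny. The assumption that
$\Sigma$ has no component of degree one is used once, in Lemma \ref{coord}. We do not know
whether it can be removed.

The idea of reading geometry from tangent vectors of low rank goes back to \cite{cggh}.
It has been applied to elliptic surfaces in \cite{sb} and to Galois covers in \cite{lls}.
There the family is known to come from geometry, whereas here that is the
conclusion. We know of no earlier characterization of the exceptional Prym--Tyurin loci.

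Our method reverses Dubrovin's construction of Frobenius manifolds on Hurwitz spaces
(\cite{dub1}; see also \cite{kk}). Section 2 collects the properties of reflection covers
and proves Theorem \ref{conv}. In section 3 we show that the two linear relations among the
$f_i^2$ define coordinates $u_i$, in which the period matrix solves the Darboux--Egorov
system. The cohomology of $A_z$ then appears in the wave solutions of the auxiliary linear
problem. In section 4 we note that, since $Z$ is algebraic, the Stokes matrix of this
problem has a finite orbit under the braid group. This produces a finite reflection group
and a cover. The rational structure on the cohomology of $A_z$ forces the group to be
crystallographic. The required statement on finite orbits is proved in the Appendix.

\section{Reflection covers}

In this section $W$ may be any finite irreducible real reflection group. We denote by $\h$
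its complexified reflection representation. A {\it root} is a normal vector $\a$ to a
mirror with $(\a,\a)=2$, and $s_\a(v)=v-(v,\a)\a$. For a reflection cover put
\beq\label{HE}
H_\h=\left(H^1(\G,\C)\otimes\h\right)^W,\qquad \E=\left(x_*K_\G\otimes\h\right)^W .
\eeq
The $(1,0)$-part of $H_\h$ is $H^0(\E)$. The scalar product gives a map
$$
q:\Sym^2\E\to\Lambda=K_{\PP^1}^2(u_1+\dots+u_n+\infty).
$$
The space $H^0(\Lambda)$ is cotangent to $\Conf_n/\Aff$. By Rauch's formula, the derivative
of the period map along $\p_i=\p/\p u_i$ is, up to a constant, the quadratic form
$\omega\mapsto{\rm res}_{u_i}\,q(\omega,\omega)/dx$.

\begin{lem}\label{rauch}
This quadratic form has rank at most one. Its kernel consists of the differentials
vanishing at the points above $u_i$. The intersection of the $n$ kernels is zero.
\end{lem}
{\it Proof.} At a point above $u_i$, the value of an equivariant differential is
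proportional to the root of the reflection fixing that point. This gives the first two
statements. If $\omega$ lies in all the kernels, then $\omega/dx$ is holomorphic on $\G$
and vanishes above infinity. Hence it is zero.

\medskip
\noindent{\bf Monodromy.} Suppose that the numbers ${\rm Im}\,u_i$ are distinct. Join each
$u_i$ by a horizontal ray to a half-plane $\Pi=\{{\rm Re}\,x\ll0\}$. The loops around these
rays have monodromies $s_{\a_1},\dots,s_{\a_n}$, which determine the cover. The lifts of
the rays give a basis $\delta_1,\dots,\delta_n$ of
\beq\label{SG}
\SS_\G=\left(H_1(x^{-1}(\C),x^{-1}(\Pi))\otimes\h\right)^W ,
\eeq
where $\delta_i$ has boundary $\a_i$. When $u_l$ crosses the ray of $u_k$, the
Picard--Lefschetz formula reads
\beq\label{PL}
\a_k\mapsto\a_k-(\a_k,\a_l)\a_l,\qquad \delta_k\mapsto\delta_k-(\a_k,\a_l)\delta_l .
\eeq
If the roots are ordered by ${\rm Im}\,u_i$, this is a {\it Hurwitz move}: two neighbors
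$(\a,\b)$ are replaced by $(s_\a\b,\a)$ or by $(\b,s_\b\a)$. Note that any subsequence can
be made consecutive by such moves without being changed.

The exact sequences of homology show that, in a family of covers, $\SS_\G$ and $H_\h$ have
the same irreducible constituents with the same multiplicities, apart from constituents
with finite monodromy.

\medskip
\noindent{\bf Nodal covers.} We prove Theorem \ref{conv} by adding nodes one at a time.
Let $\F$ be a globally generated bundle on $\PP^1$, let $\Lambda_0$ be a line bundle, and
let $q:\Sym^2\F\to\Lambda_0$ be surjective. Assume that the general fibers $(\F_v,q)$ are
identified with $\h$, up to $W$ and a scalar. For a root $\a\in\F_v$, let
$\F'\supset\F$ be the sheaf of sections which may have a simple pole at $v$ in the
direction $\a$. It is globally generated, and $q:\Sym^2\F'\to\Lambda_0(2v)$ is surjective.
Put
$$
I=q(\Sym^2H^0(\F))\subset H^0(\Lambda_0),\qquad
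I'=q(\Sym^2H^0(\F'))\subset H^0(\Lambda_0(2v)).
$$

\begin{lem}\label{node}
We have ${\rm codim}\,I'\leq{\rm codim}\,I$. If $I\neq H^0(\Lambda_0)$, the inequality is
strict for a general $v$ and some root $\a$.
\end{lem}
{\it Proof.} The space $I'$ contains $I$, and it contains sections with poles of order
exactly one and exactly two at $v$. This gives the inequality. In the case of equality
$I'\cap H^0(\Lambda_0)=I$. Suppose that this happens for infinitely many $v$ and all $\a$.

Identify $H^0(\Lambda_0)$ with the polynomials in $x$ of degree at most $d$. Then
$I_1=q(H^0((\Sym^2\F)(1)))$ is a system of polynomials of degree at most $d+1$ without base
points. We claim that
\beq\label{div}
p\in I_1,\quad p(v)=0\quad\Longrightarrow\quad p/(x-v)\in I .
\eeq
Write $p=q(\sigma)$. The tensor $\sigma(v)$ is traceless. A symmetric operator for which
every root is an eigenvector is scalar. Therefore $\sigma(v)=\sum\a_ka_k$, where the $\a_k$
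are roots and $(\a_k,a_k)=0$. Choose $s_k\in H^0(\F(1))$ and $s_k'\in H^0(\F)$ with values
$\a_k$ and $a_k$ at $v$. Then $s_k/(x-v)$ is a section of the bundle $\F'$ defined by
$\a_k$, so $q(s_k,s_k')/(x-v)$ lies in $I'\cap H^0(\Lambda_0)=I$. The difference
$\sigma-\sum s_ks_k'$ is $(x-v)$ times a section of $\Sym^2\F$. On $\PP^1$ the map
$\Sym^2H^0(\F)\to H^0(\Sym^2\F)$ is onto, and (\ref{div}) follows.

Take $p_0,p_1\in I_1$ without common zeros on $\PP^1$. By (\ref{div}), the space $I$
contains
$$
\frac{p_0(x)p_1(v)-p_1(x)p_0(v)}{x-v}
$$
for infinitely many $v$. The B\'ezout matrix of $p_0,p_1$ is nondegenerate, so these
polynomials span $H^0(\Lambda_0)$. The lemma is proved.

\medskip
\noindent{\it Proof of Theorem \ref{conv}.} Let $\nu$ be the number of reflections in $W$,
and fix two branch points $u_i,u_j$. In the sequence of monodromies, move to the front
these two entries, together with at most $\nu$ entries that generate $W$. Among any
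$\nu+1$ of the remaining entries two are equal, and we move them to the end. In this way
the sequence takes the form
\beq\label{nf}
(r_1,\dots,r_k,\ t_1,t_1,\dots,t_N,t_N),\qquad k\leq2\nu+2,
\eeq
where the $r_l$ generate $W$ and include the entries at $u_i,u_j$.

A pair $(t,t)$ can pass another entry without changing it, either staying the same or
being conjugated by that entry. All reflections of $W$ are conjugate. Hence the $t_l$ in
(\ref{nf}) can be prescribed arbitrarily. In particular, we can make the entry at $u_i$
adjacent to an equal entry. The half-twist of these two points is a loop in $Z$ which
moves $u_i$ to another branch point. So no branch point is single-valued on $Z$.

Let $\E^{ij}\subset\E$ be the subsheaf of differentials vanishing above $u_i$ and $u_j$.
The map $q:\Sym^2\E^{ij}\to\Lambda(-u_i-u_j)$ is surjective. At $u_i,u_j$ this holds
because a reflection has nonzero invariants, and at the other branch points because the
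monodromy is nontrivial. We claim that for a general cover
\beq\label{onto}
q\left(\Sym^2H^0(\E^{ij})\right)=H^0(\Lambda(-u_i-u_j)).
\eeq

Let the two points of each pair in (\ref{nf}) collide. The limit is a nodal cover, whose
normalization is the cover defined by $r_1,\dots,r_k$. Using the dualizing sheaf in
(\ref{HE}), we see that the limit of $\E^{ij}$ is obtained from the corresponding bundle
$\F$ of the normalization by $N$ modifications $\F\subset\F'$. Their points and roots are
at our disposal.

The roots span $\h$, so by Serre duality a suitable modification decreases
$h^1(\F(-1))$ whenever this number is positive. After finitely many steps the bundle is
globally generated. By Lemma \ref{node}, after finitely many more steps the multiplication
map is onto, and it stays onto afterwards. There are finitely many possible initial
segments $r_1,\dots,r_k$, so the number of steps is bounded in terms of $W$. The limit
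bundle has no $H^1$, and (\ref{onto}) follows by semicontinuity.

By (\ref{onto}), a tangent vector whose quadratic form vanishes on $H^0(\E^{ij})$ is a
combination of $\p_i$ and $\p_j$. Any $n-2$ of the $\p_i$ form a basis of the tangent space
of $\Conf_n/\Aff$. Using two disjoint pairs, we see that the period map is generically
immersive. By Lemma \ref{rauch}, the quadratic forms of the $\p_i$ are then squares $f_i^2$
of nonzero linear forms which span $V^*$. Finally, $f_iV^*+f_jV^*$ is the space of quadratic
forms vanishing on $H^0(\E^{ij})=\ker f_i\cap\ker f_j$. This gives (\ref{A}), and the
theorem is proved.

\section{Wave solutions}

We now begin the proof of Theorem \ref{main}. We freely replace $Z$ by open subsets and
finite \'etale covers. Thus $Z$ carries a family of abelian varieties, and the directions
of the web are numbered. Let $H$ be the local system $H^1(A_z,\C)$, and identify $H/V$ with
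$V^*$. We use the following results of Deligne (\cite[\S4]{del1}, \cite[1.13]{del2}) on
polarized variations of Hodge structure over a smooth algebraic variety.

(H1) If the monodromy group of an integral variation is solvable, then it is finite.
A complex variation with finite monodromy has locally constant Hodge filtration.

(H2) A complex variation is a direct sum of variations whose local systems are
irreducible. Such a variation is determined by its local system up to a shift of the
Hodge type.

Since the $f_i$ span $V^*$, no constituent of $H$ has finite monodromy. Indeed, such a
constituent or its complex conjugate would contain a nonzero vector of $V$ annihilated by
all the $f_i$.

Locally we choose a flat Lagrangian complement to $V$. It trivializes $V^*$ and defines
a period matrix $\tau$. The $f_i$ become column vectors, and the web is spanned by vector
fields $D_i$ with $D_i\tau=f_if_i^t$. The tangent vector
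$[D_j,D_i]\tau=D_j(f_if_i^t)-D_i(f_jf_j^t)$ lies in the left hand side of (\ref{A}).
Hence $(A)$ implies $(B)$, that is,
\beq\label{br}
[D_j,D_i]=a_{ji}D_i-a_{ij}D_j,\qquad i\neq j .
\eeq

\begin{lem}\label{coord}
After shrinking $Z$, one of the following holds.

{\rm (I)} There is an \'etale morphism $Z\to\Conf_n/\Aff$ which takes the direction of
$D_i$ to that of $\p/\p u_i$.

{\rm (II)} There are distinct constants $u_i$ such that locally the $D_i$ can be
normalized to commute and to satisfy $\sum D_i=\sum u_iD_i=0$. This normalization is unique
up to a common constant factor.
\end{lem}
{\it Proof.} Let $R$ be the two-dimensional space of relations $\sum\rho_iD_i=0$.
A nonzero relation has at most one zero coefficient. So the functionals $\rho_i$ are $n$
distinct points of the line $\PP(R^*)$, and we obtain a morphism $\kappa:Z\to M_{0,n}$.
Choose a local basis of $R$ and rescale the $D_i$ so that the relations become
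\beq\label{rel}
\sum D_i=0,\qquad \sum u_iD_i=0 .
\eeq
The functions $u_i$ are the coordinates of the $n$ points.

Take the bracket of (\ref{rel}) with $D_j$. The result is again a relation. Hence, for
$i\neq j$, both $a_{ji}$ and $D_ju_i+a_{ji}u_i$ are values at $u_i$ of polynomials of
degree at most one. Therefore
\beq\label{Du}
a_{ji}=p_j-q_ju_i\quad(i\neq j),\qquad D_ju_i=c_j\delta_{ij}+Q_j(u_i),
\eeq
where $Q_j(u)=q_ju^2+\cdots$ has degree at most two. Thus $\kappa_*D_j=c_j\,\p/\p u_j$.

Apply $\kappa_*$ to (\ref{rel}). We find that both $c_j$ and $u_jc_j$ are values at $u_j$
of polynomials of degree at most two. As $n\geq5$, it follows that $c_j=\ell(u_j)$ with
$\deg\ell\leq1$.

Suppose that $\ell\neq0$. The relations correspond to the vector fields $\ell(u)\p_u$ and
$u\ell(u)\p_u$ on $\PP(R^*)$. These have a unique common zero, which is independent of our
choices. It is not one of the $n$ points, for otherwise that point would define a
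component of $\Sigma$ of degree one. Choose the basis of $R$ so that this zero is at
infinity and $\ell=1$.

Now apply (\ref{br}) for the pair $j,k$ to the functions $u_i$. Modulo values of a
quadratic polynomial at $u_i$, we get
$$
Q_k'(u_j)\delta_{ij}-Q_j'(u_k)\delta_{ik}\equiv a_{jk}\delta_{ik}-a_{kj}\delta_{ij}.
$$
There are at least three indices $i\neq j,k$, so the polynomial is zero. Hence
$a_{jk}=-Q_j'(u_k)$ for all $k\neq j$. Comparison with (\ref{Du}) gives $q_j=2q_j$, so
$q_j=0$. Thus, modulo $\Aff$, the field $D_j$ moves only the point $u_j$. The resulting map
to $\Conf_n/\Aff$ is submersive and the dimensions agree. This is case (I).

Suppose that $\ell=0$ identically. Then $\kappa$ is constant, and we may take the $u_i$
constant. Now $Q_j=0$, so $[D_j,D_i]=p_jD_i-p_iD_j$. By (\ref{rel}) we have
$\sum p_i=\sum u_ip_i=0$, and hence $p_i=p(D_i)$ for a one-form $p$. The coframe $\eta^a$
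dual to $D_1,\dots,D_m$ satisfies $d\eta^a=-p\wedge\eta^a$. Then $dp\wedge\eta^a=0$ for all
$a$, and $dp=0$ because $m\geq3$. Write $p=d\ln\lambda$. The fields $\lambda^{-1}D_i$
commute. Relations (\ref{rel}) fix the $D_i$ up to a common factor, and commutativity makes
this factor constant. The lemma is proved.

\medskip
In case (I) let $\wh Z$ be the fiber product of $Z$ and $\Conf_n$ over $\Conf_n/\Aff$.
In case (II) the commuting fields define a developing map from the universal cover of
$Z$ to $\C^n/R$, and we let $\wh Z$ be its fiber product with $\C^n$. In both cases
$\wh Z$ has coordinate vector fields $\p_1,\dots,\p_n$ lifting the directions of the web.
The fields
$$
e=\sum\p_i,\qquad E=\sum u_i\p_i
$$
are tangent to the fibers of $\wh Z\to Z$.

Normalize $f_i$ by $\p_i\tau=f_if_i^t$. In case (I) we pass to a finite cover on which these
sections are single-valued. Since $e\tau=0$, we have $\sum f_if_i^t=0$ and $ef_i=0$.
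The $f_i$ are pairwise independent. So the symmetry of $\p_i\p_j\tau$ and of
$\p_j\p_kf_i$ gives the Darboux--Egorov system
\beq\label{DE}
\p_jf_i=\b_{ij}f_j,\qquad \b_{ij}=\b_{ji},\qquad \p_k\b_{ij}=\b_{ik}\b_{kj},\qquad
e\,\b_{ij}=0,
\eeq
for distinct $i,j,k$.

The functions $\b_{ij}$ depend on the Lagrangian complement. We therefore write the
auxiliary linear problem in an invariant form. For a section $y$ of $H/V$, the
Gauss--Manin derivative $\p_iy$ is well defined modulo $f_i$, and $ey$, $Ey$ are well
defined. A {\it wave solution} with parameter $\zeta$ is a section $y$ of $H/V$ such that
\beq\label{wave}
\p_iy\in\C f_i\quad(i=1,\dots,n),\qquad ey=\zeta y .
\eeq

\begin{lem}\label{formal}
The wave solutions which are formal Laurent series in $\zeta$ form a local system $\YY$ of
$n$-dimensional $\C((\zeta))$-spaces on $\wh Z$. Flat sections of $H$ inject into sections
of $H/V$, and every flat section $h$ is the leading term of a wave solution
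$y=h+O(\zeta)$.
\end{lem}
{\it Proof.} In the local trivialization write $\p_iy=f_iY_i$. Then (\ref{DE}) and
(\ref{wave}) imply
\beq\label{Y}
\p_jY_i=\b_{ij}Y_j\quad(i\neq j),\qquad eY=\zeta Y .
\eeq
By (\ref{DE}) this is a compatible linear system of rank $n$. Conversely, if $Y$ solves it,
then
$$
y=\zeta^{-1}\sum f_iY_i
$$
satisfies $\p_iy=f_iY_i$ and $ey=\zeta y$. These two constructions are inverse to each
other.

The image in $H/V$ of a flat section has the form $a+\tau b$, with constant $a,b$. If it
vanishes identically, then $f_i^tb=0$ for all $i$, so $b=a=0$.

The functions $f_i^tb$ solve (\ref{Y}) for $\zeta=0$. Take the solution of (\ref{Y}) with
initial value $f_i^tb+\zeta\gamma_i$ at some point. Since $\sum f_if_i^t=0$, the
corresponding $y$ is a power series. Its leading term satisfies $\p_iy_0=f_if_i^tb$, so it
equals $\tau b$ plus a constant. The $f_i$ span $V^*$, so a choice of the $\gamma_i$ makes
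this constant equal to $a$. The lemma is proved.

\medskip
Thus $H$ is a quotient of the local system $\YY'\subset\YY$ of solutions of the form
$h+O(\zeta)$, $h\in H$. Equations (\ref{Y}) give
\beq\label{EY}
EY=(\zeta U+M)Y,\qquad U={\rm diag}(u_i),\quad M_{ij}=(u_j-u_i)\b_{ij},\quad M^t=-M .
\eeq

\begin{lem}
Case {\rm (II)} does not occur.
\end{lem}
{\it Proof.} In this case $E$ commutes with the $\p_i$, and acts $\C((\zeta))$-linearly on
the space of solutions. By (\ref{EY}) its characteristic polynomial is that of
$\zeta U+M$. The discriminant is a nonzero polynomial in $\zeta$, because the $u_i$ are
distinct. Hence the centralizer of $E$ is commutative.

An element of $\pi_1(Z)$ multiplies all the $D_i$ by one constant. If this constant is $1$,
the element lifts to an automorphism of $\wh Z$ covering a translation of $\C^n$. The lift
acts on the solutions of (\ref{wave}) and commutes with $E$. By Lemma \ref{formal}, such
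elements act on $H$ by commuting operators. So the monodromy group of $H$ is solvable.
By (H1) the period map is constant, which is a contradiction.

\medskip
From now on we are in case (I), so $\wh Z$ is algebraic and \'etale over $\Conf_n$. Let
$\SS$ be the local system of rank $n$ formed by the wave solutions with $\zeta=1$.

\begin{lem}\label{subq}
The local system $H$ is a subquotient of $\SS$.
\end{lem}
{\it Proof.} Since $[e,E]=e$, the operator $\D=E-\zeta\p_\zeta$ acts on $\YY$. It preserves
$\YY'$ and induces zero on the quotient $H$. From $E\tau=0$ we get $Ef_i=-f_i/2$. Hence in
terms of $Y$
\beq\label{D}
\D=\zeta U+M+\tfrac12-\zeta\p_\zeta .
\eeq

Let $\YY^+\subset\YY$ be the $\C[[\zeta]]$-lattice of solutions $y$ which are power series.
We have $\D\zeta^k=\zeta^k(\D-k)$, so $\D$ is invertible on $\zeta^k\YY^+$ for large $k$.
The quotient $\YY'/\zeta^k\YY^+$ is finite-dimensional. It follows that the generalized
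kernel $\YY_0$ of $\D$ on $\YY'$ maps onto $H$.

An equation $\D^NY=0$ has a regular singularity at $\zeta=0$ and no other finite
singularity. Therefore the elements of $\YY_0$ converge for all $\zeta$, and evaluation at
$\zeta=1$ is a morphism $\YY_0\to\SS$. For $y\in\YY_0$, the finite sum
$\sum_k(\ln\zeta)^k\D^ky/k!$ is annihilated by the first order operator (\ref{D}). So it is
determined by its value at $\zeta=1$, which is that of $y$. Hence the morphism is
injective, and the lemma is proved.

\section{The spectral cover}

We recall the Stokes data of the equation
\beq\label{iso}
\p_\zeta Y=(U+M/\zeta)\,Y,
\eeq
following \cite[Lecture 4]{dub2}. This equation is compatible with (\ref{Y}), and evaluation
at $\zeta=1$ identifies the joint solutions with $\SS$. If the numbers ${\rm Im}\,u_i$ are
distinct, there is a unique basis $Y^{(1)},\dots,Y^{(n)}$ of joint solutions with
$$
Y^{(k)}_i=e^{\zeta u_k}\left(\delta_{ik}+O(\zeta^{-1})\right),\qquad
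\zeta\to\infty,\quad|\arg\zeta|\leq\pi/2 .
$$
The pairing $Y(e^{\pi i}\zeta)^t\,\widetilde Y(\zeta)$ of two joint solutions is constant.
Its matrix in this basis, ordered by ${\rm Im}\,u_i$, is the unitriangular Stokes matrix.
Let $(\ ,\ )$ be the sum of the pairing and its transpose. It is a flat symmetric form on
$\SS$, and $(Y^{(k)},Y^{(k)})=2$. When $u_l$ crosses the horizontal ray going to the left
from $u_k$, the basis changes by
\beq\label{mut}
Y^{(k)}\mapsto Y^{(k)}-(Y^{(k)},Y^{(l)})\,Y^{(l)} .
\eeq
This is a Hurwitz move.

We call a sequence of vectors {\it connected} if it cannot be divided into two nonempty
mutually orthogonal parts.

\begin{lem}
The sequence $Y^{(1)},\dots,Y^{(n)}$ is connected.
\end{lem}
{\it Proof.} Suppose that it splits according to a partition $I\sqcup J$ of the indices.
By (\ref{mut}), $\SS=\SS_I\oplus\SS_J$. Moreover, $\SS_I$ has trivial monodromy on the general
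subvarieties of $\wh Z$ along which the $u_i$, $i\in I$, are constant. The same holds with
$I$ and $J$ interchanged.

By Lemma \ref{subq}, each irreducible summand of the variation $H$ is a constituent of
$\SS_I$ or of $\SS_J$. By (H1), its Hodge filtration is constant along all the $\p_j$,
$j\in J$, or along all the $\p_i$, $i\in I$. It is also constant along $e$. In either case
it is constant along both $\sum_I\p_i$ and $\sum_J\p_j$. Hence
$\sum_If_i^2=\sum_Jf_j^2=0$. One of these relations has at least two zero coefficients,
which is impossible.

\begin{lem}\label{cover}
After passing to a finite cover of an open subset of $\wh Z$, there are a finite irreducible
real reflection group $W$ and a family of reflection covers $\G$ with group $W$ and finite
branch points $u_1,\dots,u_n$, such that $\SS\cong\SS_\G$.
\end{lem}
{\it Proof.} We may assume that $\wh Z$ is a finite \'etale cover of a Zariski open subset
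of $\Conf_n$. Fix a general configuration. Any sequence of Hurwitz moves is realized by a
path in this open subset from that configuration to one of its permutations. The path
lifts to $\wh Z$, and there are finitely many possible end points. Hence only finitely many
Gram matrices occur in the Hurwitz orbit of the basis $Y^{(k)}$.

Let $\h$ be the quotient of $\SS$ by the radical of the form, and let $\a_k$ be the image
of $Y^{(k)}$. By Theorem \ref{fin} of the Appendix, the $s_{\a_k}$ generate a finite
irreducible real reflection group $W$. The monodromy of $\h$ preserves its finite set of
roots, so on a finite cover $\h$ is constant.

Define $\G$ by assigning the monodromy $s_{\a_k}$ to the loop around the ray of $u_k$.
Formulae (\ref{PL}) and (\ref{mut}) coincide. Therefore these covers fit together across
the walls ${\rm Im}\,u_k={\rm Im}\,u_l$, and define a lift of $\wh Z\to\Conf_n$ to the
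Hurwitz space. After a further finite cover they form an algebraic family. The same
formulae show that $Y^{(k)}\mapsto\delta_k$ is an isomorphism of local systems.

\begin{lem}\label{HH}
The variations of Hodge structure $H$ and $H_\h$ are isomorphic.
\end{lem}
{\it Proof.} Both local systems are semisimple, and $H$ has no constituent with finite
monodromy. By Lemmas \ref{subq} and \ref{cover}, $H_\h\cong H\oplus H'$ for some local
system $H'$. By (H2), the rank of the derivative of the Hodge filtration along a given
vector is a sum of contributions of the irreducible constituents, and depends only on the
local system.

Along $\p_i$ this rank is one for $H$, and at most one for $H_\h$ by Lemma \ref{rauch}.
Hence the constituents of $H'$ have constant Hodge filtration. If $H'\neq0$, one of them or
its conjugate gives a nonzero differential lying in all the kernels of Lemma \ref{rauch}.
So $H'=0$. Every constituent of $H$ has both Hodge types $(1,0)$ and $(0,1)$, so no shift
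of types is possible. Thus any isomorphism of the local systems preserves the Hodge
filtration. The lemma is proved.

\medskip
It remains to use the rational structure of $H$.

\begin{lem}
The group $W$ is a Weyl group.
\end{lem}
{\it Proof.} Let $\sigma$ be an automorphism of $\C$. Since $H$ is defined over
$\mathbb Q$, we have $H_{\h^\sigma}\cong H^\sigma=H$. As above, this isomorphism preserves
the Hodge filtration. We show that the representation $\h$ can be recovered from $H$. The
argument applies equally to $\h^\sigma$, on the same cover $\G$.

Take the frame of $V$ normalized by the local Lagrangian complement. By Lemma \ref{HH} it
gives a column $w\,dx$ of $\h$-valued differentials on $\G$. Let $\omega=b^tw\,dx$, with
constant $b$. The derivative $\p_i\omega$ at fixed $x$ is a differential of the second kind
with poles only above $u_i$. It represents the Gauss--Manin derivative of $\omega$, which
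is $(f_i^tb)f_i$. At a point where $f_i^tb=0$, the differential $\omega$ vanishes above
$u_i$ by Lemma \ref{rauch}. Then $\p_i\omega$ is holomorphic and has zero class, so it is
zero. Therefore
$$
\p_iw=f_i\psi_i
$$
for certain nonzero $\h$-valued functions $\psi_i$ on $\G$.

The symmetry of $\p_i\p_jw$ and (\ref{DE}) give $\p_j\psi_i=\b_{ij}\psi_j$ for $i\neq j$.
The column $w\,dx$ is invariant under affine changes of $x$. Hence
$(e+\p_x)\psi=0$ and $(E+x\p_x)\psi=-\frac32\psi$. Eliminating $\p_i\psi_i$, we obtain
\beq\label{fuchs}
(U-x)\,\p_x\psi=\left(M+\tfrac32\right)\psi .
\eeq
This Fuchsian system depends only on the period matrix $\tau$. Its residue at $u_1$ has
rank one and trace $-3/2$. So its local monodromy $\mu_1$ is a reflection.

The components of $\psi$ span an irreducible subrepresentation of the monodromy of
(\ref{fuchs}), isomorphic to $\h^*\cong\h$. On it $\mu_1$ is nontrivial, so it contains the
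line ${\rm im}(\mu_1-1)$. In the same way we get an irreducible subrepresentation isomorphic
to $\h^\sigma$, containing the same line. The two coincide, and $\h\cong\h^\sigma$.

Thus the character of $\h$ is rational. A reflection has an eigenvalue $-1$ of multiplicity
one, so the Schur index is one and $\h$ is defined over $\mathbb Q$. The lemma is proved.

\medskip
Now $H_\h=H^1(P(\G),\C)$. The rational local systems $H^1(A_z,\mathbb Q)$ and
$H^1(P(\G),\mathbb Q)$ become isomorphic over $\C$, so they are isomorphic over
$\mathbb Q$. By the proof of Lemma \ref{HH}, an isomorphism preserves the Hodge filtration.
A multiple of it is therefore induced by an isogeny. Finally, fix general values of $u_1$
and $u_2$. This cuts out a subvariety of $\wh Z$ which is generically finite and dominant
over both $Z$ and $\Conf_n/\Aff$. Theorem \ref{main} is proved.

\section{Appendix}

For three vectors the following statement goes back to Dubrovin and Mazzocco \cite{dm}.
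For Euclidean reflections see Michel \cite{michel}, from whom we take the use of Galois
conjugates. A general classification is stated in the preprint \cite{stef}. We give a
complete proof.

\begin{theo}\label{fin}
Let $\a_1,\dots,\a_n$, $n\geq3$, be a connected basis of a complex vector space with a
symmetric form, possibly degenerate, and let $(\a_i,\a_i)=2$. Suppose that only finitely
many Gram matrices occur in its Hurwitz orbit. Then on the quotient by the radical the
$s_{\a_i}$ generate a finite irreducible real reflection group.
\end{theo}

We need one fact about finite real reflection groups. Suppose that such a group is
generated by reflections $s_1,\dots,s_k$ with linearly independent roots. Then {\it every
reflection $s$ of the group is the last term of a sequence in the Hurwitz orbit of}
$(s_1,\dots,s_k)$. Indeed, put $c=s_1\cdots s_k$. By Carter's lemma \cite{carter}, the
reflection length of an element is the codimension of its fixed space. So $c$ has length
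$k$ and $cs$ has length $k-1$. By \cite[Theorem 1.1]{bgrw}, if one shortest factorization of
$c$ into reflections generates the group, then Hurwitz moves act transitively on all its
shortest factorizations.

\noindent{\it Proof.} By a {\it block} we mean a subsequence of a sequence in the orbit.
We may always assume it to be consecutive. For a block $J=(\b_1,\dots,\b_k)$ put
$c_J=s_{\b_1}\cdots s_{\b_k}$. If $G=S+S^t$ is its Gram matrix, with $S$ upper
unitriangular, then on the span of $J$
\beq\label{cox}
1-c_J=S^{-1}G .
\eeq
Hurwitz moves preserve connectedness and the product $c_J$. They take $J$ to
$(-c_J\b_k,\b_1,\dots,\b_{k-1})$, and hence to $(-c_J\b_1,\dots,-c_J\b_k)$. So for any
member $\a$ of the sequence outside $J$, the functional $(\,\cdot\,,\a)$ on the span of $J$
has a finite orbit under $c_J$. That is, for some $N>0$,
\beq\label{per}
\left((c_J^N-1)v,\a\right)=0\qquad\hbox{for all }v\in{\rm span}\,J .
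\eeq

For a block of length two, one of these functionals is nonzero by connectedness. Hence
the eigenvalues $\lambda^{\pm1}$ of $c_J$ are roots of unity, and
$(\b_1,\b_2)=\pm(\lambda^{1/2}+\lambda^{-1/2})$. Thus the entries of the Gram matrices are
totally real algebraic integers. All their Galois conjugates satisfy the assumptions of the
theorem. It suffices to show that all these conjugates are positive semidefinite. For then
the group preserves a lattice over a ring of integers with a totally positive definite
form, and so it is finite. It is irreducible by connectedness.

Suppose the contrary. Among all conjugates choose a shortest block which is not
semidefinite, and replace the original sequence by it. It is connected, its length $n$ is at
least three, and its signature is $(n-1,1)$. All proper blocks are semidefinite in every
conjugate.

{\it Proper blocks are definite.} Let $J$ have length $n-1$, and let $\delta\neq0$ lie in
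its radical, which has dimension at most one. Since $\delta^tS\delta=0$, the vector
$S\delta$ lies in the image of $G$. By (\ref{cox}), $c_Jv=v+\delta$ for some $v$, and
$c_J\delta=\delta$. Then (\ref{per}) shows that $\delta$ is also orthogonal to the remaining
vector. This contradicts the nondegeneracy of the form. So proper blocks are totally
positive definite, and they generate finite groups.

Consequently, for every sequence in the orbit, each vector $\omega$ of the dual basis
satisfies $(\omega,\omega)<0$. These numbers take finitely many values. Choose the sequence
and $\omega$ so that $\mu=-(\omega,\omega)$ is minimal. We will find a smaller value.

Moving the corresponding vector to the end, with the others unchanged, does not change
$\omega$. So let the sequence be $(\b_1,\dots,\b_{n-1},\a)$, with $(\omega,\a)=1$ and
$(\omega,\b_i)=0$. The orthogonal projection $a$ of $\a$ to the span of the $\b_i$ satisfies
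$$
(a,a)=2+1/\mu .
$$
Let $J$ be a connected component of $(\b_1,\dots,\b_{n-1})$, and let $a_J$ be the projection
of $a$ to its span. The whole sequence is connected, so $a$ has a nonzero projection to
every component. By (\ref{cox}) we can write $a_J=(1-c_J)v$ with $v\in{\rm span}\,J$.

The segment from $v$ to $c_Jv$ meets a mirror of the finite group generated by $J$.
One of its ends is within half its length of that mirror. Since $c_J$ permutes the mirrors,
there is a root $\b$ of this group with
$$
(\b,v)^2\leq\tfrac12(a_J,a_J).
$$
By the fact recalled above, we may assume that $J$ ends with $\b$, after changing the sign
of $\b$ if necessary. Let $w\in{\rm span}\,J$ be the vector dual to $\b$ in the basis $J$.
Then $(1-c_J^{-1})w=\b$, and so $(w,a)=(\b,v)$.

In the whole sequence, the vector dual to $\b$ is $\omega'=w-(w,a)\,\omega$. The
Cauchy--Schwarz inequality gives $(w,w)\geq1/2$. Hence
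$$
-(\omega',\omega')=\mu\,(\b,v)^2-(w,w)\ \leq\ \tfrac\mu2\,(a,a)-\tfrac12\ =\ \mu .
$$
If there are several components, then $(a_J,a_J)<(a,a)$. If there is only one, it has at
least two members, so $w$ is not proportional to $\b$ and $(w,w)>1/2$. In both cases the
inequality is strict. This contradicts the choice of $\mu$, and the theorem is proved.

\begin{thebibliography}{99}
\small

\bibitem{adfio} V. Alexeev, R. Donagi, G. Farkas, E. Izadi, A. Ortega,
{\it The uniformization of the moduli space of principally polarized abelian 6-folds},
J. Reine Angew. Math. 761 (2020).

\bibitem{bgrw} B. Baumeister, T. Gobet, K. Roberts, P. Wegener,
{\it On the Hurwitz action in finite Coxeter groups}, J. Group Theory 20 (2017).

\bibitem{cggh} J. Carlson, M. Green, P. Griffiths, J. Harris,
{\it Infinitesimal variations of Hodge structure I}, Compositio Math. 50 (1983).

\bibitem{carter} R. Carter, {\it Conjugacy classes in the Weyl group},
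Compositio Math. 25 (1972).

\bibitem{del1} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IHES 40 (1971).

\bibitem{del2} P. Deligne, {\it Un th\'eor\`eme de finitude pour la monodromie},
in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem{donagi} R. Donagi, {\it Decomposition of spectral covers},
Ast\'erisque 218 (1993).

\bibitem{dub1} B. Dubrovin, {\it Geometry of 2D topological field theories},
in: Lecture Notes in Math. 1620, Springer, 1996.

\bibitem{dub2} B. Dubrovin, {\it Painlev\'e transcendents in two-dimensional topological
field theory}, in: The Painlev\'e property, Springer, 1999.

\bibitem{dm} B. Dubrovin, M. Mazzocco, {\it Monodromy of certain Painlev\'e VI
transcendents and reflection groups}, Invent. Math. 141 (2000).

\bibitem{gk} S. Grushevsky, I. Krichever, {\it Integrable discrete Schr\"odinger equations
and a characterization of Prym varieties by a pair of quadrisecants},
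Duke Math. J. 152 (2010).

\bibitem{gx} S. Grushevsky, Y. Xie, {\it Integrable systems approach to the Schottky
problem and related questions}, arXiv:2504.20243.

\bibitem{gun} R. Gunning, {\it Some curves in abelian varieties}, Invent. Math. 66 (1982).

\bibitem{kanev} V. Kanev, {\it Spectral curves and Prym--Tjurin varieties I},
in: Abelian varieties (Egloffstein, 1993), de Gruyter, 1995.

\bibitem{kk} A. Kokotov, D. Korotkin, {\it A new hierarchy of integrable systems associated
to Hurwitz spaces}, Phil. Trans. R. Soc. A 366 (2008).

\bibitem{kr-prym} I. Krichever, {\it A characterization of Prym varieties},
Int. Math. Res. Not. (2006), arXiv:math/0506238.

\bibitem{kr-tri} I. Krichever, {\it Characterizing Jacobians via trisecants of the Kummer
variety}, Ann. of Math. 172 (2010).

\bibitem{lls} A. Landesman, D. Litt, W. Sawin, {\it Big monodromy for higher Prym
representations}, arXiv:2401.13906.

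\bibitem{michel} J. Michel, {\it Hurwitz action on tuples of Euclidean reflections},
J. Algebra 295 (2006).

\bibitem{sb} N. Shepherd-Barron, {\it Generic Torelli and local Schottky theorems for
Jacobian elliptic surfaces}, Compositio Math. 159 (2023).

\bibitem{shiota} T. Shiota, {\it Characterization of Jacobian varieties in terms of soliton
equations}, Invent. Math. 83 (1986).

\bibitem{stef} A. Stefanov, {\it Finite orbits of the braid group action on sets of
reflections}, preprint, 2004.

\end{thebibliography}

\end{document}
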